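\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\kb}{{\overline k}}
\newcommand{\op}{{\rm op}}
\newcommand{\s}{{}^{\sigma}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Del Pezzo surfaces of degree 6 by explicit descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We correct Corn's description of del Pezzo surfaces of degree $6$ by Severi-Brauer
surfaces with three points, and give an elementary proof of the corrected theorem over
any field.
\end{abstract}

\maketitle

Corn \cite[Theorem 5.1]{corn} states that del Pezzo surfaces of degree $6$ in
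characteristic $0$ are classified by triples $(L,X,P)$, where $L$ is a quadratic \'etale
algebra, $X$ is a Severi-Brauer surface over $L$ whose conjugate is its opposite, and
$P\subset X$ consists of three non-collinear points. \emph{As printed, this is false}: some
triples come from no surface, and others from several (see Section \ref{last}). Theorem
\ref{main} repairs the statement, over every field, by determining exactly which triples
occur and which surfaces share a triple.

The corrected classification is in substance that of Blunk \cite{blunk}; our contribution
is the proof. Apart from the geometry of the split surface, it uses only Galois descent and
Hilbert's Theorem 90. Existence and uniqueness both come from one identity, Lemma
\ref{cube}(c).

\section{Preliminaries}

Let $k$ be any field, $\kb$ a separable closure, and $G_k={\rm Gal}(\kb/k)$. For a
$k$-scheme $W$ put $\overline W=W\times_k\kb$. We use Galois descent for projective
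varieties and their morphisms \cite{weil}. We identify finite \'etale $k$-schemes with
finite $G_k$-sets, so that the elements of an \'etale algebra $A$ are the equivariant
functions $\Hom_k(A,\kb)\to\kb$.

A del Pezzo surface of degree $6$ is a smooth, projective, geometrically integral surface
whose anticanonical class is ample and has self-intersection $6$. Its exceptional curves
over $\kb$ will be called \emph{lines}. We need the following classical facts.

\begin{proposition}\label{split}
Over $\kb$, every del Pezzo surface of degree $6$ is isomorphic to
$$S_0=\{(x,y)\in\PP^2\times\PP^2 : x_1y_1=x_2y_2=x_3y_3\}.$$

(a) Each projection $S_0\to\PP^2$ is the blow-up of the three coordinate points. The lines
are the fibres $E_i$ of the first projection and $F_i$ of the second over these points. They
form a hexagon in which $E_i$ is opposite to $F_i$, and the only triples of disjoint lines are
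$\{E_1,E_2,E_3\}$ and $\{F_1,F_2,F_3\}$.

(b) An automorphism preserving each line is \emph{diagonal}, that is, of the form
$(x,y)\mapsto(tx,t^{-1}y)$ with $t=\diag(t_1,t_2,t_3)$.
\end{proposition}

{\em Proof:} See \cite{manin}, with \cite{coombes} for imperfect fields; these facts are
collected at the start of \cite[\S4]{ckm}. For (b), note that such an automorphism descends
to an automorphism of $\PP^2$ fixing the coordinate points. $\blacksquare$

\smallskip

Hilbert's Theorem 90 will be used twice, in the following form.

\begin{lemma}\label{h90}
Let $I$ be a finite $G_k$-set. Suppose $G_k$ acts continuously and semilinearly on a direct
sum of one-dimensional $\kb$-spaces $W_p$, $p\in I$, with $\gamma W_p=W_{\gamma p}$. Then
there are nonzero $w_p\in W_p$ with $\gamma w_p=w_{\gamma p}$ for all $\gamma\in G_k$.
\end{lemma}

{\em Proof:} Choose one $p$ in each orbit. By Hilbert's Theorem 90 \cite[X.1]{serre}, its
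stabilizer fixes a nonzero vector of $W_p$. Transport this vector around the orbit.
$\blacksquare$

\section{Severi-Brauer surfaces: blowing down and blowing up}

Let $X$ be a Severi-Brauer surface over $k$, and write $\overline X=\PP(V)$, the space of
one-dimensional subspaces of $V$. Each element of $G_k$ acts through a semilinear bijection of
$V$, unique up to a scalar. Conjugation gives an action on $\End(V)$, whose invariants form
the central simple algebra of $X$. Transposition identifies $\End(V^\vee)$ with
$\End(V)^\op$. Hence the dual plane $\PP(V^\vee)$ descends to the surface $X^\op$ of the
opposite algebra.

A \emph{triangle} in $X$ is an \'etale closed subscheme $P$ consisting of three
non-collinear geometric points. It gives a decomposition $V=\bigoplus_{p\in P(\kb)}V_p$, and
$G_k$ permutes the corresponding projectors $e_p\in\End(V)$. Let $p^\vee\in\PP(V^\vee)$ be
the side opposite to $p$. These sides form a triangle $P^\vee\subset X^\op$, and
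$p\mapsto p^\vee$ is an isomorphism $P\to P^\vee$.

From now on $L$ denotes a quadratic \'etale $k$-algebra and $\sigma$ its nontrivial
automorphism. Everything said about Severi-Brauer surfaces over a field applies over $L$,
factor by factor if $L=k\times k$. We also regard $L$-schemes as $k$-schemes, and a bar always
denotes base change from $k$. Thus for $X$ over $L$, the scheme $\overline X$ is a disjoint
union of two planes, indexed by $\Hom_k(L,\kb)$.

A \emph{triple} $(L,X,P)$ consists of such an $L$, a Severi-Brauer surface $X$ over $L$,
and a triangle $P\subset X$. A \emph{marking} of it is a cubic \'etale $k$-algebra $K$
together with an $L$-isomorphism $P\cong\Spec(K\otimes_kL)$.

\begin{proposition}\label{down}
A del Pezzo surface $S$ of degree $6$ over $k$ canonically determines a marked triple such
that $S_L$ is the blow-up of $X$ along $P$.
\end{proposition}

{\em Proof:} Let $L$ correspond to the $G_k$-set of the two triples of disjoint lines, and
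$K$ to the $G_k$-set of the three pairs of opposite lines. A triple $a$ and a pair $i$ have
exactly one line $\ell_{a,i}$ in common. The scheme $\overline{S_L}$ consists of one copy of
$\overline S$ for each $a$. On copy $a$, contract the three lines $\ell_{a,i}$. This
contraction is $G_k$-equivariant and produces two planes, so it descends to a morphism
$S_L\to X$ over $L$. The images of the contracted lines are indexed by the pairs $(a,i)$,
which gives the marking. $\blacksquare$

\smallskip

The next proposition replaces Theorem 2.3 and Lemma 4.2 of \cite{corn}. Similar embeddings
are used by Rost \cite{rost} and by Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{ckm}.

\begin{proposition}\label{up}
The blow-up $Z$ of a Severi-Brauer surface $X$ along a triangle $P$ is also the blow-up of
$X^\op$ along $P^\vee$. The line $E_p$ over $p$ is opposite to the line $F_p$ over $p^\vee$.
\end{proposition}

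{\em Proof:} Consider the pairs $(x,y)\in\PP(V)\times\PP(V^\vee)$ for which $y(e_px)$ is
independent of $p$. This condition is Galois-stable, so it defines a subvariety of
$X\times X^\op$. In a basis adapted to $V=\bigoplus V_p$ the subvariety is $S_0$, and
Proposition \ref{split}(a) applies. $\blacksquare$

\section{Automorphisms and triangles}

Let $P$ be a triangle in a Severi-Brauer surface $X$. If $z$ is a unit of the coordinate
ring of $P$, then $\sum_p z(p)e_p$ is invertible and Galois-invariant. It defines an
automorphism of $X$ fixing $P$ pointwise. We write $[z]$ for its lift to the blow-up $Z$,
which is diagonal with entries $z(p)$. The map $z\mapsto[z]$ is a homomorphism and is trivial
on scalars.

The following form of the Skolem-Noether theorem is stated over number fields in
\cite[Theorem 3.1]{corn}.

\begin{lemma}\label{extend}
Every isomorphism $\xi\colon P\to P'$ between triangles in $X$ extends to an automorphism
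of $X$.
\end{lemma}

{\em Proof:} Let $V=\bigoplus V_p=\bigoplus V'_{\xi(p)}$ be the two decompositions. The
Galois group permutes the one-dimensional summands $\Hom(V_p,V'_{\xi(p)})$ of $\End(V)$.
Choose generators $w_p$ by Lemma \ref{h90}. Then $\sum w_p$ is invariant and invertible, and
it sends $p$ to $\xi(p)$. $\blacksquare$

\section{Recovering the surface}

Fix a marked triple, put $A=K\otimes_kL$, and let $Z$ be the blow-up of $X$ along
$P=\Spec A$. The six points of $\overline P$ are the pairs $p=(a,i)$ with
$a\in\Hom_k(L,\kb)$ and $i\in\Hom_k(K,\kb)$; we number the latter set $1,2,3$. The involution
$\sigma$ changes $a$ and keeps $i$. It acts on $A$ by $(\s z)(p)=z(\sigma p)$, with fixed
ring $K$. Identify each of the two components of $\overline Z$ with $S_0$, so that $E_{(a,i)}$
and $F_{(a,i)}$ become $E_i$ and $F_i$ on component $a$.

A \emph{flip} is a $k$-automorphism $f$ of $Z$, lying over $\sigma$, such that
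$f(E_p)=F_{\sigma p}$ for all $p$. Since $f$ preserves opposition, also
$f(F_p)=E_{\sigma p}$. A product of two flips therefore preserves every line. If $f$ is a
flip, so are $f^3$ and $[z]f$ for $z\in A^*$.

\begin{proposition}\label{flips}
(a) A flip exists if and only if $\s X\cong X^\op$ over $L$.

(b) The del Pezzo surfaces of degree $6$ that give rise to our marked triple are exactly the
quotients $Z/f$ by flips with $f^2=1$.
\end{proposition}

{\em Proof:} (a) An $L$-isomorphism $\s X\to X^\op$ is the same as a $k$-isomorphism
$\phi\colon X\to X^\op$ lying over $\sigma$. By Proposition \ref{up}, a flip blows down to
such a $\phi$. Conversely, given $\phi$, the rule $\phi(p)\mapsto(\sigma p)^\vee$ is an
$L$-isomorphism between the triangles $\phi(P)$ and $P^\vee$ in $X^\op$. By Lemma
\ref{extend} we may alter $\phi$ so that $\phi(p)=(\sigma p)^\vee$. Its lift to the blow-ups
is then a flip.

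(b) Suppose the marked triple comes from $S$, and let $f=1\times\sigma$ on $Z=S_L$. This
involution sends $E_{(a,i)}$, which is $\ell_{a,i}$ on copy $a$, to $\ell_{a,i}$ on copy
$\sigma a$, which is $F_{(\sigma a,i)}$. So $f$ is a flip, and $S=Z/f$.

Conversely, a flip with $f^2=1$ is a descent datum, so $S=Z/f$ satisfies $S_L=Z$ and
$f=1\times\sigma$. The surface $\overline S\cong S_0$ is obtained by identifying the two
components of $\overline Z$ through $f$. Its lines are the images of the six $E_{(a,i)}$.
Those with a given $a$ are disjoint, and those with a given $i$ are opposite. Hence
Proposition \ref{down} returns the marked triple we began with. $\blacksquare$

\smallskip

It remains to classify the flips of order two. For $p=(a,i)$, consider the constant
multiples of the rational function
$$\frac{x_i^3}{x_1x_2x_3}$$
on component $a$. The triangle determines the coordinates up to scaling and order, so this
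one-dimensional space depends only on $p$, and $G_k$ permutes the six spaces. Choose
generators $h_p$ as in Lemma \ref{h90}. A diagonal automorphism $t$ of component $a$ satisfies
\begin{equation}\label{weight}
t^*h_p=\frac{t_i^3}{t_1t_2t_3}\,h_p .
\end{equation}

By Proposition \ref{split}(b), a flip $f$ maps each component to the other by the swap
$(x,y)\mapsto(y,x)$ followed by a diagonal automorphism. The swap inverts
$x_i^3/(x_1x_2x_3)$, because $x_1y_1=x_2y_2=x_3y_3$. Therefore
\begin{equation}\label{defu}
u_f(p):=h_p\cdot f^*h_{\sigma p}
\end{equation}
is a nonzero constant. It is equivariant in $p$, so $u_f\in A^*$. Any other choice of
generators has the form $w(p)h_p$ with $w\in A^*$, and multiplies $u_f$ by
$w\cdot\s w=N_{A/K}(w)$.

\begin{lemma}\label{cube}
Let $f$ and $g$ be flips.

(a) For $z\in A^*$, we have $f[z]=[\s z]^{-1}f$.

(b) For $z\in K^*$, we have $u_{[z]f}=u_f\cdot z^3/N_{K/k}(z)$.

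(c) We have $(fg)^3=[\s u_f/u_g]$.

(d) If $f^2=1$, then $u_f\in K^*$.
\end{lemma}

{\em Proof:} Part (a) holds because diagonal automorphisms commute, conjugation by the swap
inverts them, and $f$ exchanges the two components. Part (b) follows from (\ref{weight}) and
(\ref{defu}). Next, applying (\ref{defu}) twice gives
\begin{equation}\label{twice}
(fg)^*h_p=g^*\left(\frac{u_f(\sigma p)}{h_{\sigma p}}\right)
=\frac{u_f(\sigma p)}{u_g(p)}\,h_p .
\end{equation}
Taking $g=f$ proves (d). Finally, $fg$ preserves every line, so on each component it is some
$\diag(t_1,t_2,t_3)$. By (\ref{weight}) and (\ref{twice}), the three values of $\s u_f/u_g$ on
that component are proportional to $t_1^3,t_2^3,t_3^3$. This is (c). $\blacksquare$

\smallskip

By (d), a flip $f$ of order two has a \emph{class}, namely the image of $u_f$ in
$$C(K,L):=K^*/\,k^*N_{A/K}(A^*).$$
The class does not depend on the choice of the $h_p$.

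\begin{theorem}\label{descent}
Suppose $\s X\cong X^\op$. Every element of $C(K,L)$ is the class of a flip of order two, and
two such flips with the same class are conjugate by an $L$-automorphism of $Z$.
\end{theorem}

{\em Proof:} By Proposition \ref{flips}(a) there is a flip $f$. Put $f_0=[u_f]f^3$. Parts (a)
and (c) of the lemma give
$$f_0^2=[u_f/\s u_f]\,f^6=1 .$$
For $z\in K^*$, the flip $[z]f_0$ also has order two, by (a). Its class is $z$ times that of
$f_0$, by (b), since $z^2=N_{A/K}(z)$ and $N_{K/k}(z)\in k^*$. So every class occurs.

Now let $f$ and $g$ be flips of order two with the same class, say
$u_g/u_f=c\,w\cdot\s w$ with $c\in k^*$ and $w\in A^*$. By (c) and (d) we have
$(gf)^3=[w\cdot\s w]$. Using (a) for the last step,
$$(gf)\,g\,(gf)^{-1}=(gf)^3f=[w\cdot\s w]\,f=[w]\,f\,[w]^{-1}.$$
Both $gf$ and $[w]$ are $L$-automorphisms. $\blacksquare$

\section{Counterexamples and conclusions}\label{last}

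Two examples show that \cite[Theorem 5.1]{corn} has to be amended.

First, \emph{a triple with $\s X\cong X^\op$ need not come from a surface}. Take
$k={\mathbb Q}$, $L={\mathbb Q}(\sqrt2)$ and $X=\PP^2_L$, and let $P$ consist of $(1:0:0)$ and
$(0:1:\pm\sqrt[4]2)$. Under one real embedding of $L$ the scheme $P$ has three real points, and
under the other it has one. A scheme $\Spec(K\otimes L)$ has the same number under both. So
this triple has no marking.

Second, \emph{even a marked triple need not determine the surface}. Take $k={\mathbb R}$,
$L={\mathbb C}$, $K={\mathbb R}^3$, and the coordinate triangle in $X=\PP^2_{\mathbb C}$. With
bars denoting complex conjugation for the moment, the maps
$$f_\pm(x,y)=(t\bar y,t\bar x),\qquad t=\diag(1,1,\pm1),$$
are flips of order two. The point $x=y=(1:1:1)$ is fixed by $f_+$. A fixed point of $f_-$
would satisfy $|x_1|^2=|x_2|^2=-|x_3|^2$, which is impossible. Thus $Z/f_+$ has a real point
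and $Z/f_-$ has none.

Both failures arise in the proof of \cite[Theorem 4.1]{corn}, where $(X^\op,P^\vee)$ is
identified with $(\s X,\s P)$. Such an identification need not exist, and when it does, the
descended surface can depend on it. The marking and the class account for this exactly.

\begin{theorem}\label{main}
Let $k$ be any field. A del Pezzo surface of degree $6$ over $k$ determines the following
data, and every such collection of data comes from a surface:
\begin{enumerate}
\item a quadratic \'etale $k$-algebra $L$, with nontrivial automorphism $\sigma$;
\item a Severi-Brauer surface $X$ over $L$ with $\s X\cong X^\op$;
\item a triangle $P\subset X$, with a cubic \'etale $k$-algebra $K$ and an $L$-isomorphism
$P\cong\Spec(K\otimes_kL)$;
\item a class $u\in C(K,L)$.
\end{enumerate}
Two surfaces $S_1$ and $S_2$ are isomorphic if and only if both of the following hold:

(i) there is an isomorphism $X_1\to X_2$, lying over a $k$-isomorphism $L_1\cong L_2$, that
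carries $P_1$ onto $P_2$;

(ii) there is a $k$-isomorphism $K_1\to K_2$ that carries $u_1$ to $u_2$.

\noindent The criterion remains true if the condition on the triangles is dropped from (i).
\end{theorem}

{\em Proof:} Given $S$, take the marked triple of Proposition \ref{down}, and let $u$ be the
class of the flip $1\times\sigma$. Condition (2) holds by Proposition \ref{flips}(a). These
data are canonical, so isomorphic surfaces satisfy (i) and (ii). All data occur, by Theorem
\ref{descent} and Proposition \ref{flips}(b).

Suppose (i) and (ii) hold, without the condition on the triangles. The isomorphisms
$L_1\cong L_2$ and $K_1\cong K_2$ induce an isomorphism $P_1\to P_2$. By Lemma \ref{extend} we
may alter $X_1\to X_2$ so that it restricts to this map. The two marked triples are then
identified, and $S_1$ and $S_2$ are quotients of the same $Z$ by flips of order two with the
same class. By Theorem \ref{descent} the flips are conjugate, so $S_1\cong S_2$.
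$\blacksquare$

\smallskip

Condition (i) alone is Corn's criterion. It is correct when $L=k\times k$, and in general it
describes isomorphism over $L$.

\begin{corollary}
Two del Pezzo surfaces of degree $6$ with the same algebra $L$ satisfy (i) if and only if
$(S_1)_L\cong(S_2)_L$ over $L$.
\end{corollary}

{\em Proof:} An isomorphism as in (i) lifts to the blow-ups $(S_j)_L$, and becomes $L$-linear
after composing with $1\times\sigma$ if necessary. The converse is clear for $L=k\times k$. If
$L$ is a field, an $L$-isomorphism takes the contracted lines of $(S_1)_L$ either to those of
$(S_2)_L$ or to their opposites. In the second case compose with $1\times\sigma$. Now blow
down. $\blacksquare$

\smallskip

We end by comparing this with earlier classifications; none of them was used above.
Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite[Theorem 4.2]{ckm} compare automorphism
groups to match the surfaces with algebras of degree $3$ carrying a unitary involution and a
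symmetric cubic \'etale subalgebra. To read off which triples occur, and how often, one must
then construct and classify the involutions.

Blunk \cite[Theorem 3.4]{blunk} has, in place of $u$, a quaternion algebra over $K$ that is
split by $A$ and has trivial corestriction. Such algebras are parametrized by $C(K,L)$. Indeed,
${\rm Br}(A/K)=K^*/N_{A/K}(A^*)$ is killed by $2$ and $[K:k]=3$, so this group is the direct sum
of the image of $k^*$ and the kernel of corestriction. The group $C(K,L)$ itself appears in the
remarks following Blunk's theorem. His proof uses cohomology sequences of tori, corestriction
of Brauer classes, and an existence theorem for unitary involutions. Duncan and Singh
\cite{ds} recover his description of the torsors from a general theory for tori. Kurz and
Yasinsky \cite{ky} treat Picard rank one over perfect fields by computing cocycles for each
possible Galois group.

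In the proof given here, Lemma \ref{cube} and the two displayed computations of Theorem
\ref{descent} take the place of that machinery. The familiar principle that $2$ and $3$ are
coprime, which Blunk applies through restriction and corestriction, enters as the formula
$f_0=[u_f]f^3$.

\end{document}
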